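\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheoremstyle{colon}{\topsep}{\topsep}{\normalfont}{}{\bfseries}{:}{\newline}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{pf}{\noindent Proof:\\}{\hfill$\checkmark$\medskip}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cH{\mathcal H}
\def\cI{\mathcal I}\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cO{\mathcal O}
\def\cS{\mathcal S}\def\ZZ{\mathbb Z}\def\CC{\mathbb C}\def\FF{\mathbb F}
\def\Pic{\mathrm{Pic}}\def\eps{\varepsilon}\def\cor{\mathrm{cor}}\def\Sq{\mathrm{Sq}}

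\begin{document}

\begin{center}
{\Large\bf SIMPLE CURRENT INVARIANTS}\\[3mm]
{\Large\bf BEYOND SCHELLEKENS ALGEBRAS}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}{\bf Abstract}\\[1mm]
We determine the simple current groups for which Schellekens algebras account for all torus partition functions of simple current type. If the currents that are local with respect to all currents form a cyclic group without fermions, then every simple current modular invariant is of Kreuzer--Schellekens form, with no regularity assumption on the S-matrix. For every other finite abelian group with quadratic form we construct unitary modular tensor categories with exactly this Picard group and with arbitrarily many physical simple current invariants that are not of this form. This answers a question raised in hep-th/0403157. We also prove completeness of the Kreuzer--Schellekens list for a large class of semisimple WZW models.
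\end{quote}

\tableofcontents

\section{Introduction}

In the TFT approach to rational conformal field theory \cite{I,V}, a full CFT with given chiral data is encoded in a symmetric special Frobenius algebra in a modular tensor category. The best understood examples are the {\em Schellekens algebras}, which are built from simple currents \cite{SY}. Fuchs, Runkel and Schweigert \cite{III} classified these algebras and showed that their torus partition functions are the ones given by the formula of Kreuzer and Schellekens \cite{KS}. Every invariant in the Kreuzer--Schellekens list is therefore physical.

The subject of this paper is the converse. Following Gato-Rivera and Schellekens \cite{GS1,GS2}, one calls a modular invariant a {\em simple current invariant} if it only pairs fields on the same simple current orbit. The classifications in \cite{GS1,GS2,KS} rely on regularity conditions, which limit the zeros of the S-matrix and the number of fixed points and which ensure that the pairing depends on a field only through its monodromy charge. Without such conditions further solutions exist. The examples recalled in \cite{III} are unphysical, and remark 3.8(iii) of that paper leaves open whether a simple current invariant outside the list can be the partition function of a consistent CFT. Completeness has been proved for particular chiral data, such as most products of $su(2)$ models \cite{Ga} and pointed categories (see \cite{EG}), and the automorphism invariants in the list have been realized by autoequivalences \cite{EM}. We are not aware of an answer to the general question.

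We show that such CFTs exist, and we find exactly which simple current groups allow for them. Let $G$ be the group of simple currents, $q$ the quadratic form on $G$ given by the twist, and $R$ the subgroup of currents that are local with respect to all of $G$.
\begin{itemize}
\item If $R$ is cyclic and $q$ is trivial on $R$, then every simple current invariant, whether or not it is assumed to be physical, is the partition function of a Schellekens algebra (theorem \ref{thm:complete}).
\item For {\em every} other pair $(G,q)$ there are unitary modular tensor categories with Picard group $(G,q)$ which have arbitrarily many physical simple current invariants that no Schellekens algebra reproduces (theorem \ref{thm:exotic}).
\end{itemize}
Thus the regularity conditions are superfluous in the first case, while in the second case they cannot be replaced by consistency of the CFT. The length of the Kreuzer--Schellekens list is bounded in terms of $G$; in the second case the number of physical simple current invariants is not.

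The reason for the dichotomy is already visible on the torus. The space of torus blocks splits into sectors labeled by two characters of $R$, one for each cycle. On a sector in which one of the characters is trivial, a simple current invariant is determined by its values on the orbit of the vacuum. Modular transformations carry every sector to one of this kind precisely when $R$ is cyclic and contains no fermion. Otherwise some sectors are out of reach, the simplest being the odd spin structure. We construct symmetries that act non-trivially only on such sectors.

Section 2 fixes the terminology and presents a first example, in the $SU(4)$ WZW model at level 4. In section 3 we prove the completeness result, in a form that passes to tensor products, and apply it to WZW models. Section 4 contains the construction for the remaining pairs $(G,q)$. Two auxiliary results, on finite groups and on quadratic forms, are proved in the appendices.

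\section{Simple current invariants}

\begin{convention}
Modular tensor categories are over $\CC$ and, as in \cite{III}, have positive dimensions. The simple objects of such a category $\cC$ are labeled by $i\in\cI$, with $0$ the tensor unit. We let $V$ be the vector space with basis $(e_i)_{i\in\cI}$. On $V$ act the unitary symmetric matrix $S$ and the matrix $T=\mathrm{diag}(\theta_i)$ of twists, which generate a projective representation of $SL(2,\ZZ)$. The character group of a finite abelian group $G$ is written $G^*$.
\end{convention}

The Picard group $G=\Pic(\cC)$ acts on $\cI$ and carries the quadratic form $q(g)=\theta_g$, with associated bihomomorphism $\beta(g,h)=q(gh)\,q(g)^{-1}q(h)^{-1}$. Each $i\in\cI$ has an exponentiated monodromy charge $\chi_i\in G^*$, which we just call its {\em charge}. By section 3.5 of \cite{III},
\begin{equation}\label{basic}
S_{gi,j}=\chi_j(g)\,S_{i,j}\,,\qquad
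\theta_{gi}=q(g)\,\chi_i(g)\,\theta_i\,,\qquad
\chi_{gi}=\beta(g,\cdot\,)\,\chi_i\,.
\end{equation}
The charge defines a faithful $G^*$-grading of $\cC$. It is universal, i.e.\ every faithful grading is a quotient of it \cite[Thm.\,6.3]{GN}.

\begin{definition}
(i) A {\em pre-metric group} $(G,q)$ is a finite abelian group with a quadratic form. Its {\em radical} is $R=\{r\in G\,|\,\beta(r,\cdot\,)=1\}$. It is {\em metric} iff $R=1$.\\
(ii) An element $r\in R$ is called a {\em fermion} iff $q(r)=-1$.\\
(iii) A simple object is {\em neutral} iff its charge is trivial. It is {\em free} iff its stabilizer $\cS(i)\le G$ is trivial.
\end{definition}

\begin{remark}\label{rem:basic}
(i) The restriction $q|_R$ is a character with values in $\{\pm1\}$, because $q(r)^2=\beta(r,r)=1$.\\
(ii) A character of $G$ has the form $\beta(g,\cdot\,)$ iff it is trivial on $R$.\\
(iii) By (\ref{basic}) we have $\cS(i)\le R$, and $\chi_i(r)=q(r)$ for $r\in\cS(i)$.
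\end{remark}

\begin{definition}
(i) A {\em modular invariant} is an operator $Z$ on $V$ that commutes with $S$ and $T$ and has non-negative integral matrix entries, the $00$-entry being $1$. It is an {\em automorphism invariant} iff it is a permutation matrix.\\
(ii) $Z$ is {\em physical} iff $Ze_i=\sum_jZ_{i\bar\jmath}(A)\,e_j$, where $Z_{ij}(A)$ is the torus partition function \cite{I} of some simple symmetric special Frobenius algebra $A$ in $\cC$.\\
(iii) $Z$ is a {\em simple current invariant} iff $Ze_i\in\mathrm{span}\{e_{gi}\,|\,g\in G\}$ for all $i$.\\
(iv) $Z$ is a {\em KS invariant} iff there are a subgroup $H\le G$ and a bihomomorphism $\Xi:H\times H\to\CC^\times$ with $\Xi(g,g)=q(g)$ such that
\begin{equation}\label{KS}
Ze_i=\sum_{g\in H:\ \chi_i|_H\,=\,\Xi(\cdot,g)^{-1}}e_{gi}\qquad\text{for all } i\in\cI\,.
\end{equation}
(v) A simple current invariant that is not a KS invariant is called {\em exotic}.
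\end{definition}

By proposition 3.22 and theorem 3.27 of \cite{III}, the KS invariants are exactly the partition functions of Schellekens algebras. The question posed in \cite{III} is thus whether exotic invariants can be physical.

In (\ref{KS}) the range of summation depends on $i$ only through $\chi_i$. Let us call a permutation $\pi$ of $\cI$ {\em uniform} iff there are elements $g_\chi\in G$ such that $\pi(i)=g_{\chi_i}i$ for all $i$. Then a KS invariant that is a permutation matrix is uniform. We use the same symbol for $\pi$ and for the operator $e_i\mapsto e_{\pi(i)}$.

\begin{lemma}\label{lem:auto}
Let $\varphi$ be a ribbon autoequivalence of $\cC$ and $\pi$ the induced permutation of $\cI$.\\
(i) If $Z$ is physical, then so is $\pi Z$. In particular $\pi$ is physical.\\
(ii) If $\pi$ fixes all neutral simple objects, then it is a simple current invariant.
\end{lemma}

\begin{pf}
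(i) The full center of a simple symmetric special Frobenius algebra $A$ is a haploid commutative symmetric Frobenius algebra in $\cC\boxtimes\overline\cC$. It has multiplicities $Z_{ij}(A)$ and dimension $\sum_i\dim(U_i)^2$. Conversely, by theorems 3.4 and 3.22 of \cite{KR}, every haploid commutative symmetric Frobenius algebra of this dimension is such a full center. These properties are preserved by $\mathrm{id}\boxtimes\varphi$, which replaces $Z$ by $\pi Z$.\\[.2em]
(ii) By (\ref{basic}) and unitarity of $S$,
\begin{equation}
\sum_{x\ \mathrm{neutral}}S_{x,j}\,\overline{S_{x,j'}}
=\frac1{|G|}\sum_{g\in G}\sum_{x\in\cI}S_{x,gj}\,\overline{S_{x,j'}}
=\frac1{|G|}\sum_{g\in G}\delta_{gj,j'}\,.
\end{equation}
For neutral $x$ we have $S_{x,\pi(j)}=S_{\pi(x),\pi(j)}=S_{x,j}$. For $j'=\pi(j)$ the left hand side is therefore positive, so $\pi(j)\in Gj$.
\end{pf}

\begin{example}\label{ex:su4}
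For $SU(4)$ at level 4 the simple objects are the weights $\lambda=(\lambda_0,\lambda_1,\lambda_2,\lambda_3)$ with $\sum_m\lambda_m=4$. The group $G=R\cong\ZZ_4$ is generated by the cyclic shift $J$, a fermion of conformal weight $3/2$. The charge is given by $t(\lambda)=\lambda_1+2\lambda_2+3\lambda_3\bmod4$. Let $Z$ be the KS invariant for $H=\{1,J^2\}$. Then $Ze_\lambda=e_\lambda+e_{J^2\lambda}$ for even $t(\lambda)$, and $Ze_\lambda=0$ otherwise.

Charge conjugation $C$ exchanges $\lambda_1$ and $\lambda_3$. It is induced by an autoequivalence, so $CZ$ is physical. The 19 weights with even $t$ form six orbits, represented by
\begin{equation}
(4,0,0,0),\quad(2,0,2,0),\quad(2,1,0,1),\quad(1,1,1,1),\quad(3,0,1,0),\quad(2,2,0,0)\,.
\end{equation}
The first five are self-conjugate, and $C$ maps the last one to its shift $(2,0,0,2)$. As $CJC=J^{-1}$, each of the six orbits is preserved by $C$, and $CZ$ is a simple current invariant.

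The last two weights are free and have the same charge $t=2$. By (\ref{KS}), a KS invariant has equal diagonal entries at two such weights. But the diagonal entry of $CZ$ is $1$ at $(3,0,1,0)$ and $0$ at $(2,2,0,0)$. Hence $CZ$ is physical and exotic.
\end{example}

The matrix $CZ$ is of course well known, as the conjugate of a D-type invariant. Its bearing on the question of \cite{III} seems to have gone unnoticed. It could be dismissed as a low level accident of charge conjugation; section 4 shows that the phenomenon is general.

\section{Completeness}

\subsection{Tame categories}

For $g\in G$ we introduce the operators $P_ge_i=e_{gi}$ and $Q_ge_i=\chi_i(g)\,e_i$. From (\ref{basic}) we get
\begin{equation}\label{PQ}
\begin{array}{c}
Q_gP_h=\beta(g,h)\,P_hQ_g\,,\qquad SP_gS^{-1}=Q_g\,,\qquad SQ_gS^{-1}=P_g^{-1},\\[.4em]
TP_gT^{-1}=q(g)\,P_gQ_g\,,\qquad TQ_gT^{-1}=Q_g\,.
\end{array}
\end{equation}
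The span $\cH$ of the products $P_gQ_h$ is thus an algebra, normalized by $S$ and $T$. It contains the projector $\Pi_\chi=|G|^{-1}\sum_h\chi(h)^{-1}Q_h$ onto the objects of charge $\chi$.

Let $\cO$ be the algebra of all operators that preserve the span of each $G$-orbit, and set
\begin{equation}
\cK:=\bigcap_{M\in\langle S,T\rangle}M\,\cO\,M^{-1}.
\end{equation}
The algebra $\cK$ is normalized by $S$ and $T$. It contains $\cH$ as well as every simple current invariant.

\begin{definition}
$\cC$ is called {\em tame} iff $\cK=\cH$ and every $\chi\in G^*$ is the charge of some free simple object.
\end{definition}

The next proof uses positivity in the manner familiar from \cite{GS2,Ga}.

\begin{proposition}\label{prop:tame}
(i) Every simple current invariant of a tame category is a KS invariant.\\
(ii) If $\cC_1$ and $\cC_2$ are tame, then so is $\cC_1\boxtimes\cC_2$.
\end{proposition}

\begin{pf}
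(i) Since $Z\in\cH$, we can write $Z=\sum_{g,\chi}c(g,\chi)\,P_g\Pi_\chi$. Applying $Z$ to a free object of charge $\chi$ shows that the coefficients $c(g,\chi)$ are matrix entries of $Z$. So they are unique, they are non-negative integers, and $c(1,1)=1$. Define a symmetric bihomomorphism on $G\times G^*$ by
\begin{equation}
\mathsf b\big((g,\chi),(h,\psi)\big):=\chi(h)\,\psi(g)\,\beta(g,h)\,.
\end{equation}
By (\ref{PQ}),
\begin{equation}
SP_g\Pi_\chi S^{-1}=\frac1{|G|}\sum_h\chi(h)\,Q_gP_h
=\frac1{|G|}\sum_{h,\psi}\mathsf b\big((g,\chi),(h,\psi)\big)\,P_h\Pi_\psi\,.
\end{equation}
Commutation with $S$ therefore means that
\begin{equation}\label{fourier}
c(y)=\frac1{|G|}\sum_{x\in G\times G^*}c(x)\,\mathsf b(x,y)\qquad\text{for all }y\in G\times G^*.
\end{equation}
Taking for $y$ the unit element gives $\sum_xc(x)=|G|$, so (\ref{fourier}) expresses the integer $c(y)$ as a convex combination of phases. Hence $c$ is the characteristic function of a set $L$, and $y\in L$ iff $\mathsf b(x,y)=1$ for all $x\in L$. In particular $L$ is a subgroup.

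Let $H$ be the projection of $L$ to $G$. Then $(1,\psi)\in L$ iff $\psi|_H=1$. For $g\in H$, the characters $\chi$ with $(g,\chi)\in L$ are consequently all those with a certain restriction to $H$, which we call $\Xi(\cdot,g)^{-1}$. As $L$ is a group, $\Xi$ is a bihomomorphism, and $Z$ has the form (\ref{KS}). Finally, commutation with $T$ and (\ref{basic}) give $q(g)\chi(g)=1$ for $(g,\chi)\in L$, i.e.\ $\Xi(g,g)=q(g)$.\\[.2em]
(ii) The Picard group is $G_1\times G_2$, so free objects of every charge exist, and $\cH=\cH_1\otimes\cH_2$ and $\cO=\cO_1\otimes\cO_2$. A word in $S$ and $T$ acts as the tensor product of the same words in the two factors. For subspaces one has $\bigcap_m(X_m\otimes Y_m)=(\bigcap_mX_m)\otimes(\bigcap_mY_m)$. Hence $\cK=\cK_1\otimes\cK_2=\cH$.
\end{pf}

\subsection{Sectors of the torus}

The operators $Q_r$ and $P_r$ with $r\in R$ commute with each other. For $\sigma,\tau\in R^*$ we denote by $\Pi_{\sigma,\tau}\in\cH$ the projector onto the joint eigenspace on which $Q_r=\sigma(r)$ and $P_r=\tau(r)$.

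\begin{lemma}\label{lem:sector}
Every $Z\in\cK$ commutes with all $\Pi_{\sigma,\tau}$, and $Z\,\Pi_{1,\tau}\in\cH$ for all $\tau\in R^*$.
\end{lemma}

\begin{pf}
A diagonal matrix whose entries are constant on $G$-orbits commutes with $\cO$. One such matrix is $Q_r$ for $r\in R$, so $Z$ commutes with $Q_r$.

Let $x$ be neutral and $N_x$ the operator of fusion with $x$. By the Verlinde formula, $SN_xS^{-1}=\mathrm{diag}(S_{x,j}/S_{0,j})$, and by (\ref{basic}) these entries are constant on orbits as well. Since $SZS^{-1}\in\cO$, it follows that $Z$ commutes with $N_x$. This applies in particular to $N_r=P_r$ for $r\in R$, and proves the first claim.

Now let $\chi\in G^*$ be trivial on $R$, and pick $g\in G$ with $\chi=\beta(g,\cdot\,)$. Write $Ze_g=\sum_{h\in G}z_h\,e_{hg}$. Any $i$ of charge $\chi$ is of the form $gx$ with $x$ neutral, so that
\begin{equation}
Ze_i=ZN_xe_g=N_xZe_g=\sum_hz_h\,e_{hi}\,.
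\end{equation}
Thus $Z\Pi_\chi=\sum_hz_hP_h\Pi_\chi\in\cH$. Summing over these $\chi$ and multiplying by $\Pi_{1,\tau}$ gives the second claim.
\end{pf}

\begin{theorem}\label{thm:complete}
If the radical of $\Pic(\cC)$ is cyclic and contains no fermion, then $\cC$ is tame. In particular, every simple current invariant of $\cC$ is the partition function of a Schellekens algebra.
\end{theorem}

\begin{pf}
As $q|_R=1$, the relations (\ref{PQ}) give
\begin{equation}
S\,\Pi_{\sigma,\tau}S^{-1}=\Pi_{\tau,\sigma^{-1}}\,,\qquad
T\,\Pi_{\sigma,\tau}T^{-1}=\Pi_{\sigma,\tau\sigma^{-1}}\,.
\end{equation}
The group $R^*$ is cyclic. By the Euclidean algorithm there is thus, for each pair $(\sigma,\tau)$, an $M\in\langle S,T\rangle$ with $M\Pi_{\sigma,\tau}M^{-1}=\Pi_{1,\tau'}$ for some $\tau'$. For $Z\in\cK$, lemma \ref{lem:sector} shows that
\begin{equation}
M\,Z\Pi_{\sigma,\tau}\,M^{-1}=(MZM^{-1})\,\Pi_{1,\tau'}\in\cH\,.
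\end{equation}
Hence $Z\Pi_{\sigma,\tau}\in\cH$ for all $(\sigma,\tau)$, and $\cK=\cH$.

It remains to find free objects. Each $\Pi_{1,\tau'}$ is non-zero, since it fixes the vector $\sum_{r\in R}\tau'(r)^{-1}e_r$. So all $\Pi_{\sigma,\tau}$ are non-zero. Given $\chi\in G^*$, take $\sigma=\chi|_R$ and a faithful character $\tau$. Let $e_i$ occur with non-zero coefficient in a vector in the image of $\Pi_{\sigma,\tau}$. Then $\chi_i|_R=\sigma$, and $\tau$ is trivial on $\cS(i)\le R$, so $i$ is free. By remark \ref{rem:basic}(ii), some object on the orbit of $i$ has charge $\chi$.
\end{pf}

\subsection{Products of WZW models}

The radical of a tensor product is usually not cyclic, but proposition \ref{prop:tame}(ii) allows us to work one factor at a time. To include the most common factors with a fermion we need

\begin{lemma}\label{lem:z2}
Let $G=\{1,f\}$ with $q(f)=-1$. Suppose that $\cC$ has a free simple object that is not neutral, and at most two automorphism invariants. Then $\cC$ is tame.
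\end{lemma}

\begin{pf}
Here $R=G$, and we label the sectors by signs. The tensor unit is free, so only $\cK=\cH$ needs proof. Conjugation by $S$ exchanges $\Pi_{-,+}$ and $\Pi_{+,-}$, and $\Pi:=\Pi_{-,-}$ commutes with $S$ and $T$. By lemma \ref{lem:sector} it suffices to show that $\cK\Pi=\CC\Pi$.

The image of $\Pi$ has the basis $e_i-e_{fi}$, indexed by the free orbits of charge $-1$. In this basis all elements of $\cK\Pi$ are diagonal, so $\cK\Pi$ is spanned by its idempotents. The matrix $T$ is diagonal too, because $\theta_{fi}=\theta_i$ on these orbits. Thus $T$ acts trivially on $\cK\Pi$ by conjugation. The same then holds for $S$, since $SL(2,\ZZ)$ is generated by the conjugates of $T$.

For an idempotent $\Pi'\in\cK\Pi$, the operator $1-2\Pi'$ exchanges $e_i$ and $e_{fi}$ on some set of orbits and fixes the other basis vectors. It is therefore an automorphism invariant. If $\dim\cK\Pi\ge2$, we would obtain at least four of these.
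\end{pf}

\begin{corollary}\label{cor:wzw}
Let $\cC$ be a finite product of pointed modular categories and of WZW categories $X_{r,k}$, with $X_r$ simple and $k$ a positive integer. Suppose that none of the following factors occurs:\\
(a) $A_{N-1,k}$ with $N>2$ even and with $N$ and $k$ of equal $2$-adic valuation;\\
(b) $D_{r,k}$ with $r$ and $k$ both even, or with $r$ odd and $k\equiv4\bmod8$;\\
(c) $A_{1,2}$, $B_{r,1}$, $C_{2,1}$, $E_{7,2}$, $E_{8,2}$.\\
Then every simple current invariant of $\cC$ is a KS invariant.
\end{corollary}

\begin{pf}
By proposition \ref{prop:tame} we only have to show that each factor is tame. For a pointed factor $R=1$. For a WZW factor other than $E_{8,2}$, the group $G$ is the center of the simply connected Lie group \cite{Fu}.

For $A_{N-1,k}$ put $d=\gcd(N,k)$. Then $R$ is generated by $J^{N/d}$, which has conformal weight $\frac12(k/d)(N/d)(d-1)$. This is an integer unless $N$ and $k$ have the same positive $2$-adic valuation.

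For $D_{r,k}$ the vector and spinor currents have conformal weights $k/2$ and $rk/8$. For odd $k$ one finds $R=1$. For odd $r$ one finds $R\cong\ZZ_2$ if $k\equiv2\bmod4$ and $R\cong\ZZ_4$ if $k\equiv0\bmod8$, in both cases without fermions.

In the remaining cases $|G|\le3$. So theorem \ref{thm:complete} applies to all allowed factors, except when $G$ is generated by a fermion of order two. This happens for $A_{1,k}$ and $E_{7,k}$ with $k\equiv2\bmod4$, for $B_{r,k}$ with $k$ odd, and for $C_{r,k}$ with $rk\equiv2\bmod4$. These models have at most two automorphism invariants \cite[Tables 1 and 2]{GRW}. Let $\Lambda$ be the fundamental weight of the defining representation of $A_1$ or $C_r$, of the spinor of $B_r$, or of the $56$ of $E_7$. The weight $(k-1)\Lambda_0+\Lambda$ is not neutral, and it is free except in the cases (c). Now apply lemma \ref{lem:z2}.
\end{pf}

\begin{remark}
For products of $A_1$ factors this is contained in \cite{Ga}. Example \ref{ex:su4} shows that case (a) cannot simply be dropped. We do not claim that each excluded factor leads to exotic invariants.
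\end{remark}

\section{Exotic invariants}

We now assume that $R$ is not cyclic or contains a fermion. In subsection 4.1 we describe a source of autoequivalences. Subsections 4.2 and 4.3 use it to treat the case $G=R$, and in subsection 4.4 we pass to general $G$.

\subsection{Autoequivalences from central extensions}

We recall some facts about gauging \cite{Ki,DGNO,BN,CGPW}. Let $F$ be a finite group and $\cB=\bigoplus_{a\in F}\cB_a$ a unitary, faithfully graded, $F$-crossed braided extension of a unitary modular category $\cD=\cB_1$. The equivariantization $\cC=\cB^F$ is a unitary modular category. Its simple objects are labeled by $F$-orbits of triples $(a,X,\rho)$. Here $X$ is a simple object of $\cB_a$, and $\rho$ is an irreducible projective representation of the stabilizer $F_X\le C_F(a)$ of $X$, for a two-cocycle determined by the action. The space $\rho$ is the multiplicity space of $X$ in the underlying object.

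On the component of degree $a$, the twist of an object of $\cC$ is the composite of two maps: a natural isomorphism $\mathrm{id}\to a(\cdot)$ of functors on $\cB_a$, and the equivariant structure for the element $a$. The first is the identity on multiplicity spaces, and the twist of a simple object is a scalar. Therefore
\begin{equation}\label{central}
a\in F_X\quad\text{and}\quad\rho(a)\ \text{is a scalar, for every triple }(a,X,\rho)\,.
\end{equation}

Let $\widehat F$ be a central extension of $F$ by a finite abelian group $E$. For commuting $a,b\in F$ we denote by $\eps(a,b)\in E$ the commutator $\hat a\hat b\hat a^{-1}\hat b^{-1}$ of any two lifts. The following construction is standard for Drinfeld doubles, see e.g.\ \cite{Da,KB}.

\begin{lemma}\label{lem:twist}
For each $\lambda\in E^*$ there is a ribbon autoequivalence $\varphi_\lambda$ of $\cB^F$ which acts on simple objects by
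\begin{equation}\label{pi}
\pi_\lambda(a,X,\rho)=\big(a,X,\rho\otimes\lambda(\eps(\cdot,a))\big)\,.
\end{equation}
In particular $\pi_\lambda\pi_{\lambda'}=\pi_{\lambda\lambda'}$.
\end{lemma}

\begin{pf}
The fiber of $\widehat F$ over $a$ is an $E$-torsor; let $\cL_a$ be the Hermitian line associated to it by $\lambda$. The product of $\widehat F$ gives associative isomorphisms $\cL_a\otimes\cL_b\to\cL_{ab}$. Conjugation gives an action of $F$ by maps $\cL_a\to\cL_{kak^{-1}}$ that respects them. Hence $\bigoplus_aY_a\mapsto\bigoplus_a\cL_a\otimes Y_a$ is a unitary $F$-equivariant tensor autoequivalence of $\cB$. The identity $\hat a\hat b=(\hat a\hat b\hat a^{-1})\,\hat a$ says that it preserves the crossed braiding. It thus induces a unitary braided, hence ribbon, autoequivalence of $\cB^F$. An element $k\in C_F(a)$ acts on $\cL_a$ by $\lambda(\eps(k,a))$, which gives (\ref{pi}).
\end{pf}

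We need groups for which $\eps$ vanishes on prescribed commuting pairs and is unconstrained on others. They are supplied by the following lemma, proved in appendix A. A bar denotes the image in $\bar F$.

\begin{lemma}\label{lem:group}
Let $p$ be a prime and $E=\FF_p^{\,n}$. Let $\bar F$ be a finite group and $\Omega$ a non-empty finite $\bar F$-set. Let $a_0,b_0\in\bar F$ be commuting elements such that every orbit of $\langle a_0,b_0\rangle$ on $\Omega$ has length divisible by $p$. Then there are a finite group $F$, a surjection $F\to\bar F$, and a central extension of $F$ by $E$ with the following properties.\\
(i) $F$ has trivial center, and $F\to\bar F$ induces an isomorphism of abelianizations.\\
(ii) If $a,b\in F$ commute and $\bar a,\bar b$ have a common fixed point in $\Omega$, then $\eps(a,b)=0$.\\
(iii) For each $e\in E$ there are commuting $a,b\in F$ with $\bar a=a_0$, $\bar b=b_0$ and $\eps(a,b)=e$, whose common centralizer is generated by $a$, $b$ and elements of order prime to the order of $b$.
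\end{lemma}

\subsection{Non-cyclic radicals}

\begin{proposition}\label{prop:boson}
Let $R$ be a non-cyclic finite abelian group, with $q=1$. Let $p$ be a prime such that $R$ has $p$-rank at least two, and let $n\ge1$. Then there is a unitary modular category with Picard group $(R,q)$ and with ribbon autoequivalences $\varphi_\lambda$, $\lambda\in(\FF_p^{\,n})^*$, whose permutations satisfy $\pi_\lambda\pi_{\lambda'}=\pi_{\lambda\lambda'}$, fix all neutral simple objects, and are not uniform for $\lambda\ne1$.
\end{proposition}

\begin{pf}
Take $\bar F=R^*$ and choose a surjection $\bar F\to\FF_p^{\,2}$. Let $\Omega$ be the disjoint union of the quotients of $\FF_p^{\,2}$ by its $p+1$ lines, and let $a_0,b_0$ map to a basis. Every single element of $\bar F$ has a fixed point in $\Omega$, while all orbits of $\langle a_0,b_0\rangle$ have length $p$. Let $F$ be given by lemma \ref{lem:group} and take $\cB=\mathrm{Vec}_F$.

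Then $\cC$ is the representation category of the Drinfeld double of $F$. Its simple objects are pairs $(a,\rho)$ with $\rho$ an irreducible representation of $C_F(a)$. By lemma \ref{lem:group}(i), the invertible objects are the pairs $(1,r)$ with $r\in\bar F^*=R$, and they have trivial twist. They act by $r\,(a,\rho)=(a,\rho\otimes r)$, and the charge of $(a,\rho)$ is given by $\bar a\in R^*$.

If $(a,\rho)$ is neutral, then $\bar a=1$. Lemma \ref{lem:group}(ii) then gives $\eps(k,a)=0$ for all $k\in C_F(a)$, so $\pi_\lambda$ fixes $(a,\rho)$.

Let $\lambda\ne1$ and choose $e$ with $\lambda(e)\ne1$. Take commuting lifts $(a,b)$ and $(a',b')$ of $(a_0,b_0)$ with $\eps(a,b)=e$ and $\eps(a',b')=0$. The objects $(a,1)$ and $(a',1)$ have the same charge. If $\pi_\lambda$ were uniform, a single $r\in R$ would restrict to $\lambda(\eps(\cdot,a))$ on $C_F(a)$ and to $\lambda(\eps(\cdot,a'))$ on $C_F(a')$. Evaluating at $b$ and $b'$ gives $\lambda(e)^{-1}=r(b_0)=1$, a contradiction.
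\end{pf}

\subsection{Radicals with a fermion}

In this case we let the gauge group act on the twisted sectors through a fermion. A neutral object is never fixed by a fermion, and this restricts the commuting pairs that can contribute to neutral objects.

\begin{proposition}\label{prop:fermion}
Let $R$ be a finite abelian group and $q:R\to\{\pm1\}$ a non-trivial character. Then for every $n\ge1$ the conclusion of proposition \ref{prop:boson} holds for $(R,q)$, with $p=2$.
\end{proposition}

\begin{pf}
{\em Step 1: The category $\cD$.} Write $R$ as a product of cyclic groups $\langle r_\nu\rangle$ of prime power orders $N_\nu$, such that $f:=r_1$ is a fermion. Then $N:=N_1$ is a power of $2$. Let $\cD$ be the product of the WZW categories of $SU(N_\nu)$ at level $3N_\nu$ if $q(r_\nu)=-1$ and at level $2N_\nu$ if $q(r_\nu)=1$. The current $J^m$ of $SU(N)$ at level $k$ has conformal weight $km(N-m)/2N$, so $\Pic(\cD)=(R,q)$.

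Let $x_0$ and $x_1$ be the simple objects of $\cD$ that are given in the first factor by the weights $(3,3,\dots,3)$ and $(3N-1)\Lambda_0+\Lambda_{N/2}$, and by the vacuum in all other factors. Then $x_0$ is fixed by $f$, and $x_1$ is free. Their charges agree, being $-1$ on $f$ and $1$ on the other $r_\nu$.\\[.4em]
{\em Step 2: A cohomology class.} Let $K$ be the group of all tuples $(s_m,t_m)_{m=1,\dots,5}$ in $(\ZZ_N^{\,2})^5$ with sum zero. Put $\bar F:=K\rtimes\mathfrak A_5$, where the alternating group permutes the entries. This group is perfect by lemma \ref{lem:coinv}. The coordinates $s_1$ and $t_1$ extend to homomorphisms on the subgroup $K\rtimes\mathfrak A_4$, with $\mathfrak A_4$ the stabilizer of the first entry. Let $w$ be a normalized cocycle representing the corestriction
\begin{equation}
[w]:=\cor(s_1\cup t_1)\in H^2(\bar F,\ZZ_N)\,.
\end{equation}
For commuting $a,b$ set $\eta(a,b):=w(a,b)-w(b,a)$. This is the commutator in the central extension defined by $w$. It is therefore invariant under conjugation, and an alternating bihomomorphism on each abelian subgroup. By the double coset formula, $[w]$ restricts to $\sum_ms_m\cup t_m$ on $K$. Let $a_0\in K$ have $s=(1,-1,0,0,0)$ and $t=0$, and let $b_0\in K$ have $s=0$ and $t=(1,0,-1,0,0)$. Then $\eta(a_0,b_0)=1$.

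Denote by $w',s,t$ the reductions of $[w],s_1,t_1$ modulo $2$. Steenrod squares commute with corestriction \cite{Ev}, and $\Sq^1(st^2)=s^2t^2$, so
\begin{equation}
w'\cup w'=\Sq^2\cor(st)=\cor(s^2t^2)=\Sq^1\cor(st^2)\,.
\end{equation}
The image of $\Sq^1$ is annihilated by the inclusion of coefficients $\ZZ_2\to\ZZ_4$, and hence by $\ZZ_2\to\CC^\times$. Thus
\begin{equation}\label{obs}
\big[(-1)^{w\cup w}\big]=1\quad\text{in }H^4(\bar F,\CC^\times)\,.
\end{equation}

Let $\Omega$ be the disjoint union of the sets $\bar F/B$, over all abelian subgroups $B$ on which $\eta$ takes only even values. The $2$-group $\langle a_0,b_0\rangle$ has no fixed point in $\Omega$, so its orbits have even length. Let $F$ and $\eps$ be given by lemma \ref{lem:group}, and pull back $w$ and $\eta$ to $F$. Then $F$ is perfect and has trivial center. By lemma \ref{lem:group}(ii), for commuting $a,b\in F$,
\begin{equation}\label{even}
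\eta(a,b)\ \text{even}\quad\Longrightarrow\quad\eps(a,b)=0\,.
\end{equation}
{\em Step 3: Gauging.} We modify the trivial $F$-crossed extension $\cD\boxtimes\mathrm{Vec}_F$ by the two-cocycle $f^{\,w}$ with values in $\Pic(\cD)$. The only obstruction to doing so is the Pontryagin--Whitehead square of this cocycle in $H^4(F,\CC^\times)$; see \cite[Prop.\,8.15]{ENO}, \cite[Prop.\,8]{CGPW} and \cite[Sect.\,VI]{ABK}. The subcategory generated by $f$ can be taken to have trivial associator and braiding $(-1)^{mm'}$ between $f^m$ and $f^{m'}$. The obstruction is then $(-1)^{w\cup w}$, which is trivial by (\ref{obs}).

We obtain a unitary $F$-crossed braided extension $\cB$ of $\cD$. The simple objects of $\cB_a$ are the $xu_a$, with $x$ simple in $\cD$ and $u_a$ invertible, and
\begin{equation}\label{fusion}
xu_a\otimes yu_b\cong\big(x\otimes y\otimes f^{\,w(a,b)}\big)\,u_{ab}\,.
\end{equation}
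The crossed braiding gives $k(X)\otimes u_k\cong u_k\otimes X$ for all $k\in F$, whence
\begin{equation}\label{action}
k(xu_a)\cong\big(f^{\,\eta(k,a)}x\big)\,u_a\qquad\text{for }k\in C_F(a)\,.
\end{equation}
Let $\cC:=\cB^F$, with the autoequivalences of lemma \ref{lem:twist}.\\[.4em]
{\em Step 4: The Picard group.} The object of $\cB$ underlying an invertible object of $\cC$ is invertible, and its degree is central in $F$. So it lies in $\Pic(\cD)=R$. The resulting homomorphism $\Pic(\cC)\to R$ preserves twists, and it is injective because $F$ is perfect.

Since $f$ is neutral in $\cD$, (\ref{fusion}) shows that $xu_a\mapsto\chi_x$ is a faithful $R^*$-grading of $\cB$. It is $F$-invariant, because $k(X)\otimes u_k\cong u_k\otimes X$, and so it defines a faithful $R^*$-grading of $\cC$. This is a quotient of the universal grading, whose group has order $|\Pic(\cC)|\le|R|$. It follows that $\Pic(\cC)\cong(R,q)$ and that the two gradings coincide. Thus two simple objects $(a,xu_a,\rho)$ and $(a',x'u_{a'},\rho')$ have the same charge iff $\chi_x=\chi_{x'}$.\\[.4em]
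{\em Step 5: Neutral objects are fixed.} Let $(a,xu_a,\rho)$ be neutral, so that $\chi_x=1$, and let $k$ stabilize $xu_a$. By (\ref{action}), $f^{\,\eta(k,a)}$ fixes $x$. By remark \ref{rem:basic}(iii) it cannot be a fermion, so $\eta(k,a)$ is even. Now (\ref{even}) and (\ref{pi}) show that $\pi_\lambda$ fixes the object.\\[.4em]
{\em Step 6: $\pi_\lambda$ is not uniform for $\lambda\ne1$.} Choose $e$ with $\lambda(e)\ne1$, and $a,b$ as in lemma \ref{lem:group}(iii). By (\ref{action}) the stabilizer of $X:=x_0u_a$ is all of $C_F(a)$. Write $\tilde k$ for the basis elements of its twisted group algebra. By (\ref{central}), $\tilde a$ acts as a scalar in every irreducible representation, so it is central.

The map $k\mapsto\tilde k\tilde b\tilde k^{-1}\tilde b^{-1}$ is a character of the common centralizer of $a$ and $b$, and its order divides the order of $b$. It is trivial on $a$, on $b$, and on elements of order prime to that of $b$. So it is trivial. Consequently the central element $\sum_{k\in C_F(a)}\tilde k\tilde b\tilde k^{-1}$ is non-zero, and there is an irreducible $\rho$ with $\mathrm{tr}\,\rho(\tilde b)\ne0$. Tensoring $\rho$ with $\lambda(\eps(\cdot,a))$ multiplies this trace by $\lambda(e)^{-1}\ne1$. Hence $\pi_\lambda$ does not fix $i:=(a,X,\rho)$.

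On the other hand, $\pi_\lambda$ fixes any simple object $j:=(1,x_1,\rho')$. The object of $\cD$ underlying $j$ is a multiple of $x_1$, so $j$ is free. By steps 1 and 4, $i$ and $j$ have the same charge $\chi$. If $\pi_\lambda$ were uniform, then $j$ would force $g_\chi=1$, and $i$ would be fixed.
\end{pf}

\subsection{Arbitrary Picard groups}

To enlarge the Picard group from $R$ to $G$ we use a condensed fiber product (compare \cite{DGPRZ}) with a pointed category.

\begin{theorem}\label{thm:exotic}
Let $(G,q)$ be a pre-metric group whose radical is not cyclic or contains a fermion. Then there is a prime $p$ with the following property. For every $n\ge1$ there is a unitary modular tensor category with Picard group $(G,q)$ which has a group $\ZZ_p^{\,n}$ of physical automorphism invariants, all of whose non-trivial elements are exotic simple current invariants.
\end{theorem}

\begin{pf}
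Let $\cC_1$, $\varphi_\lambda$ and $\pi_\lambda$ be given by proposition \ref{prop:boson} or \ref{prop:fermion} for $(R,q|_R)$. By lemma \ref{lem:auto}(ii), each $\pi_\lambda$ preserves the $R$-orbits. By lemma \ref{lem:metric}, $(G,q)$ embeds in a metric group $(\Gamma,q)$ in which $R^\perp=G$. Let $\cC_2$ be the pointed unitary modular category of $\Gamma$.

The invertible objects $(r,r^{-1})$, $r\in R$, of $\cC_1\boxtimes\cC_2$ have trivial twist. Their direct sum therefore carries a commutative algebra structure, unique up to isomorphism \cite[Cor.\,3.30]{III}. Let $\cC$ be the unitary modular category of its local modules. The objects $(r,r^{-1})$ act without fixed points, so the simple objects of $\cC$ are the induced modules
\begin{equation}
[i,\gamma]=[ri,r^{-1}\gamma]\qquad\text{with }\gamma\in\Gamma\text{ and }\chi_i=\beta(\gamma,\cdot\,)|_R\,,
\end{equation}
and these are the only identifications. Induction preserves tensor products, dimensions and twists.

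The object $[i,\gamma]$ is invertible iff $i\in R$. In that case $\chi_i=1$, so $\gamma\in R^\perp=G$. Hence $\Pic(\cC)=\{[0,g]\,|\,g\in G\}\cong(G,q)$. This group acts by $g\,[i,\gamma]=[i,g\gamma]$, and the charge of $[i,\gamma]$ is $\beta(\gamma,\cdot\,)|_G$.

The elements of $R$ are neutral in $\cC_1$, so they are fixed by $\pi_\lambda$. By uniqueness, $\varphi_\lambda\boxtimes\mathrm{id}$ maps the algebra to an isomorphic one. It thus induces a ribbon autoequivalence of $\cC$, with permutation
\begin{equation}
\pi'_\lambda[i,\gamma]=[\pi_\lambda(i),\gamma]\,.
\end{equation}
By lemma \ref{lem:auto}(i), $\pi'_\lambda$ is physical. It is a simple current invariant, because $[ri,\gamma]=r\,[i,\gamma]$ for $r\in R$.

Suppose that $\pi'_\lambda$ is uniform. Given $\chi\in R^*$, choose $\gamma\in\Gamma$ with $\beta(\gamma,\cdot\,)|_R=\chi$. The objects $[i,\gamma]$ with $\chi_i=\chi$ all have the same charge, so there is one $g\in G$ with $[\pi_\lambda(i),\gamma]=[i,g\gamma]$ for all of them. This means that $g\in R$ and $\pi_\lambda(i)=gi$. Hence $\pi_\lambda$ is uniform, and $\lambda=1$. For $\lambda\ne1$ the invariant $\pi'_\lambda$ is therefore exotic. In particular the homomorphism $\lambda\mapsto\pi'_\lambda$ is injective.
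\end{pf}

Together with theorem \ref{thm:complete} this yields the

\begin{corollary}
For a pre-metric group $(G,q)$ the following statements are equivalent.\\
(i) The radical of $(G,q)$ is cyclic and contains no fermion.\\
(ii) For every modular tensor category with Picard group $(G,q)$, all simple current invariants are partition functions of Schellekens algebras.\\
(iii) For every unitary modular tensor category with Picard group $(G,q)$, all physical simple current invariants are partition functions of Schellekens algebras.\\
(iv) The number of physical simple current invariants of unitary modular tensor categories with Picard group $(G,q)$ is bounded.
\end{corollary}

\begin{remark}
(i) For large $n$, theorem \ref{thm:exotic} produces more invariants than there are KS invariants and charge conjugates thereof. So the exotic invariants cannot in general be explained as in example \ref{ex:su4}.\\
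(ii) The term `physical' refers, as in \cite{III}, to the existence of a Frobenius algebra, and thereby of a consistent system of correlators \cite{V}. We have not constructed chiral algebras for the categories of this section. In example \ref{ex:su4} the chiral algebra is a current algebra.\\
(iii) Our statements concern partition functions. These do not determine the Morita class of an algebra \cite{Da}, and theorem \ref{thm:complete} makes no assertion about Morita classes.
\end{remark}

\appendix

\section{A family of finite groups}

\begin{lemma}\label{lem:coinv}
Let a perfect group $\Sigma$ act on a finite set $Y$, and let $E$ be an abelian group. Let $M$ be the module of functions $Y\to E$ whose sum over each orbit vanishes. Then the group $M_\Sigma$ of coinvariants is zero.
\end{lemma}

\begin{pf}
$M$ is generated by the functions $(\delta_{\sigma y}-\delta_y)\,e$. For fixed $y\in Y$ and $e\in E$, the identity $\delta_{\sigma\tau y}-\delta_y=\sigma(\delta_{\tau y}-\delta_y)+(\delta_{\sigma y}-\delta_y)$ shows that $\sigma\mapsto(\delta_{\sigma y}-\delta_y)\,e$ is a homomorphism $\Sigma\to M_\Sigma$. It is trivial because $\Sigma$ is perfect.
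\end{pf}

The idea of the next proof, to obtain classes that vanish on prescribed subgroups from a permutation module, is familiar from local-global questions in Galois cohomology, see e.g.\ \cite{Sa}.

\medskip\noindent
Proof of lemma \ref{lem:group}:\\
Let $\Sigma$ be the alternating group on $2p^2$ letters. It is perfect and has non-abelian Sylow $p$-subgroups. Let $Y$ be the disjoint union of the sets $\Sigma/B$ over all abelian subgroups $B$. Any two commuting elements of $\Sigma$ have a common fixed point in $Y$, and every $\Sigma$-orbit in $Y$ has length divisible by $p$.

The group $\bar F\times\Sigma$ acts on $\Omega\times Y$. Let $M$ be the module of functions $\Omega\times Y\to E$ whose sum over each $\Sigma$-orbit vanishes. It contains all functions that do not depend on $Y$, in particular the group $E$ of constants. Put
\begin{equation}
\widehat F_1:=M\rtimes(\bar F\times\Sigma)\,,\qquad F_1:=\widehat F_1/E\,.
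\end{equation}
Then $\widehat F_1$ is a central extension of $F_1$. By lemma \ref{lem:coinv}, the map $F_1\to\bar F$ induces an isomorphism of abelianizations.

Suppose that $a_1,b_1\in F_1$ commute and that their images in $\bar F$ have a common fixed point in $\Omega$. Their images in $\bar F\times\Sigma$ then have a common fixed point $z\in\Omega\times Y$. Evaluation at $z$ extends to a homomorphism $M\rtimes\mathrm{Stab}(z)\to E$, which annihilates the commutator of any two lifts. This commutator is the constant function $\eps(a_1,b_1)$, so $\eps(a_1,b_1)=0$.

Next let $e\in E$. The constant function $e$ on $\Omega$ has vanishing sum over each orbit of $\langle a_0,b_0\rangle$. It can therefore be written as
\begin{equation}
e=(1-b_0)\,u+(a_0-1)\,v
\end{equation}
with functions $u,v:\Omega\to E$, which we regard as elements of $M$. The products $(u,a_0)(v,b_0)=(u+a_0v,\,a_0b_0)$ and $(v,b_0)(u,a_0)=(v+b_0u,\,a_0b_0)$ differ by $e$. So the images $a_1,b_1\in F_1$ of $(u,a_0)$ and $(v,b_0)$ commute, and $\eps(a_1,b_1)=e$.

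It remains to arrange the conditions on the center and on centralizers. Choose a prime $\ell$ not dividing $|F_1|$, and let $W$ be the module of functions $F_1\to\FF_\ell$ modulo constants. By Maschke's theorem $W$ is faithful and has neither invariants nor coinvariants. Put
\begin{equation}
F:=W\rtimes F_1\,,\qquad\widehat F:=W\rtimes\widehat F_1\,.
\end{equation}
Then $F$ has trivial center and the same abelianization as $F_1$, and $\eps$ is pulled back from $F_1$. This proves (i) and (ii).

For (iii), take $a_1,b_1$ as constructed above and let $B_1=\langle a_1,b_1\rangle$. Let $\omega\in W$ be the class of the characteristic function of $B_1$. Two translates of this function have the same sum, so if they differ by a constant, they are equal. Hence the stabilizer of $\omega$ in $F_1$ is $B_1$. The elements $a:=\omega a_1$ and $b:=b_1$ commute, and $\eps(a,b)=e$. As $\omega$ and $a_1$ commute and have coprime orders, both are powers of $a$. The common centralizer of $a$ and $b$ is thus that of $\omega$, $a_1$ and $b_1$, namely $W^{B_1}\times B_1$. It is generated by $a$, $b$ and the $\ell$-group $W^{B_1}$, and $\ell$ does not divide the order of $b$.\hfill$\checkmark$

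\section{Metric extensions of pre-metric groups}

The following fact is presumably known; we include a proof for completeness.

\begin{lemma}\label{lem:metric}
Every pre-metric group $(G,q)$, with radical $R$, embeds in a metric group $\Gamma$ of order $|G|\,|R|$. In $\Gamma$ one has $R^\perp=G$.
\end{lemma}

\begin{pf}
The second claim follows from the first, since $G\le R^\perp$ and $|R^\perp|=|\Gamma|/|R|$. For the first we use induction on $|R|$. It suffices, for a prime $p$ dividing $|R|$, to embed $G$ with index $p$ in a pre-metric group whose radical has order $|R|/p$.

Choose $\xi\in G^*$ such that $\xi|_R$ has order $p$. Then $\xi^p=\beta(g_0,\cdot\,)$ for some $g_0\in G$, and $\xi(g_0)^p=q(g_0)^2$. We claim that the choices can be made such that there is an $s\in\CC^\times$ with
\begin{equation}\label{s}
s^2=\xi(g_0)\,,\qquad s^p=q(g_0)\,.
\end{equation}
For odd $p$ take $s=q(g_0)\,\xi(g_0)^{(1-p)/2}$. For $p=2$ we have $\xi(g_0)=\pm q(g_0)$ and need the upper sign. If $\xi|_R\ne q|_R$, the sign can be changed by multiplying $g_0$ with a suitable element of $R$. If $\xi|_R=q|_R$, note that $q(g^2)=\beta(g,g^2)=1$ whenever $g^2\in R$. So $q|_R$ extends to a character of $G$ of order two. We take this character as $\xi$, and $g_0=1$.

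Now choose $t$ with $t^p=s$ and define a quadratic form on $G\times\ZZ$ by $\tilde q(g,m)=q(g)\,\xi(g)^m\,t^{m^2}$. Its associated bihomomorphism is
\begin{equation}
\tilde\beta\big((g,m),(h,m')\big)=\beta(g,h)\,\xi(g)^{m'}\xi(h)^{m}\,t^{2mm'}.
\end{equation}
By (\ref{s}), the element $z=(g_0^{-1},p)$ satisfies $\tilde\beta(z,\cdot\,)=1$ and $\tilde q(z)=1$. So $\tilde q$ descends to $(G\times\ZZ)/\langle z\rangle$, which contains $G$ with index $p$.

Let $(g,m)$, with $0\le m<p$, be in the radical of this group. Pairing with $R$ gives $m=0$, pairing with $G$ then gives $g\in R$, and pairing with $(1,1)$ gives $\xi(g)=1$. Conversely, all such elements are in the radical. The radical is thus the kernel of $\xi|_R$, which has order $|R|/p$.
\end{pf}

\end{document}
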